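\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\begin{document}

\title{Kriesell's Steiner Tree Packing Conjecture\\ Holds for Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A Steiner tree for a set $T$ of vertices is a tree that contains $T$. Kriesell conjectured that a graph in which $T$ is $2k$-edge-connected has $k$ edge-disjoint Steiner trees for $T$. In this paper we prove the conjecture for all planar graphs and all $k$, together with its extension to Steiner forests. Both statements follow from one theorem: the edges of a planar graph can be colored with $k$ colors so that any two vertices joined by $2k$ edge-disjoint paths are joined by a path of each color. The bound $2k$ is best possible for every $k\geq 2$.
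\end{abstract}

\section{Introduction}

A classical consequence of the theorem of Tutte and Nash-Williams~\cite{Tutte61,NashWilliams61} is that every $2k$-edge-connected graph has $k$ edge-disjoint spanning trees. It is natural to ask what happens when only a set $T$ of vertices, the \emph{terminals}, has to be connected. The set $T$ is \emph{$\lambda$-edge-connected} if any two of its vertices are joined by $\lambda$ edge-disjoint paths, and a \emph{Steiner tree} for $T$ is a tree containing $T$. Kriesell~\cite{Kriesell03} conjectured that the same bound suffices: if $T$ is $2k$-edge-connected, then there are $k$ edge-disjoint Steiner trees for $T$.

The difficulty comes from non-terminals of odd degree. In~\cite{Kriesell03} the conjecture is proved when there are none. In~\cite{FrankKK03}, Frank, Kir\'aly and Kriesell showed that connectivity $3k$ suffices when the non-terminals are pairwise non-adjacent. For arbitrary graphs, the first linear bound, $26k$, is due to Lau~\cite{Lau07}. It was lowered to $6.5k$ by West and Wu~\cite{WestW12} and to $5k+4$ by DeVos, McDonald and Pivotto~\cite{DeVosMP16}.

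A stronger conjecture concerns several sets $T_1,\dots,T_m$, each of them $2k$-edge-connected. It asks for $k$ edge-disjoint \emph{Steiner forests}, that is, forests in which every $T_j$ lies in one component (see~\cite{Lau05,Zeng26}). Chekuri and Shepherd~\cite{ChekuriS09} proved it for Eulerian graphs. For arbitrary graphs, Zeng~\cite{Zeng26} recently obtained the bound $32k$ by repairing an argument of Lau.

For planar graphs, the strongest results are stated in terms of element-connectivity, where paths may share neither edges nor non-terminals. Aazami, Cheriyan and Jampani~\cite{AazamiCJ12} showed that element-connectivity $\lambda$ yields $\lfloor\lambda/2\rfloor-1$ element-disjoint Steiner trees, and Chekuri and Korula~\cite{ChekuriK14} showed that it yields $\lceil\lambda/5\rceil-1$ element-disjoint Steiner forests. Combined with a simple degree reduction (Lemma~\ref{lem:subcubic}), these results show that edge-connectivity $2k+2$ suffices for $k$ trees and $5k+1$ for $k$ forests. Both arguments use each non-terminal of a reduced instance to join only two terminals, and this cannot lead to the conjectured bound. For example, the six vertices of degree four in the rhombic dodecahedron are $4$-edge-connected. Two trees of that kind would need ten non-terminals, and there are only eight.

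In this paper we prove both conjectures for planar graphs. More precisely, we show that the edges of a planar graph can be colored with $k$ colors so that any two vertices joined by $2k$ edge-disjoint paths are joined in every color (Theorem~\ref{thm:main}). As in~\cite{Lau07,WestW12,DeVosMP16}, we decompose the graph along small edge cuts, which requires extending a given coloring of the edges at one vertex. In general graphs this is possible only under a balance condition on the given coloring~\cite{DeVosMP16,Zeng26}. Our main step is to show that in planar graphs \emph{every} such coloring extends.

\section{Definitions}\label{sec:def}

Throughout, $k$ is a positive integer. Graphs are finite and loopless, and parallel edges are allowed. A \emph{coloring} assigns to every edge one of the colors $1,\dots,k$. For a set $X$ of vertices we denote its complement by $\ov X$, and we write $X\setminus v$ for $X\setminus\{v\}$.

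\paragraph{Hypergraphs.}
In this paper every edge of a \emph{hypergraph} $H=(V,E)$ is either a \emph{pair} $xy$ or a \emph{triple} $xyz$ of distinct vertices, and edges may be repeated. In particular, graphs are hypergraphs. Two vertices are \emph{neighbors} if they lie on a common edge; this relation defines a simple graph on $V$, the \emph{adjacency graph} of $H$. A set $X\subseteq V$ is \emph{connected} if it induces a connected subgraph of the adjacency graph, and the \emph{components} of $X$ are defined accordingly.

An edge \emph{crosses} $X$ if it meets both $X$ and $\ov X$. We denote the number of such edges by $d_H(X)$, or $d(X)$, and call $d(v)=d(\{v\})$ the \emph{degree} of $v$. Notice that $d(X)$ is the sum of $d(K)$ over the components $K$ of $X$. We say that $H$ is \emph{$2k$-edge-connected} if $d(X)\geq 2k$ whenever $\emptyset\neq X\subsetneq V$.

\paragraph{Contractions and lifts.}
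We denote by $H/X$ the hypergraph obtained by identifying the vertices of $X$ and discarding the edges contained in $X$. All other edges keep their identity. To \emph{detach} $v$ from a triple $vxy$ is to replace the triple by the pair $xy$. Given pairs $vx$ and $vy$ with $x\neq y$, to \emph{merge} them is to replace them by the triple $vxy$, and to \emph{lift} them is to replace them by the pair $xy$.

A hypergraph is \emph{planar} if its bipartite vertex--edge incidence graph is planar. We always fix an embedding of this graph in the sphere, and with it a cyclic order of the edges at each vertex. The node representing an edge $e$ has degree at most three. Hence we may draw, simultaneously for all $e$ and all distinct $x,y\in e$, an arc from $x$ to $y$ alongside the path $x\,e\,y$, without creating crossings. We call the resulting plane graph $I(H)$. It contains the adjacency graph of $H$.

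\begin{observation}\label{obs:planar}
Each of the following operations preserves planarity: detaching a vertex from a triple; contracting a connected set; merging or lifting pairs $vx,vy$ that are consecutive at $v$; lifting pairs $vx,vy$, or adding a pair $xy$, when $x$ and $y$ are neighbors.
\end{observation}

\begin{proof}
Detaching deletes an incidence. If $X$ is connected, the incidence graph of $H/X$ is a minor of $I(H)$. The nodes of two consecutive pairs lie on a common face, so they can be identified; this is a merge, and a lift is a merge followed by a detachment. Finally, if $x$ and $y$ are neighbors, a new pair $xy$ can be drawn on an arc of $I(H)$.
\end{proof}

\paragraph{Roots and good colorings.}
Let $r$ be a distinguished vertex of $H$, the \emph{root}. A \emph{precoloring} is a coloring of the edges that contain $r$. Given a coloring of $H$ and a color $i$, consider the graph on $V\setminus r$ in which two vertices are joined if they lie on a common edge of color $i$. We say that $i$ \emph{connects} a set $A\subseteq V\setminus r$ if $A$ lies in one component of this graph. Thus a triple $rxy$ joins $x$ to $y$, while a pair $rx$ joins nothing. A coloring is \emph{good} if every color connects $V\setminus r$.

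For graphs we also need a version with terminals. Let $G$ be a graph with root $r$ and let $\emptyset\neq T\subseteq V(G)\setminus r$. A coloring of $G$ is \emph{good for $T$} if every color $i$ connects the set
$$T\cup\{x\mid \text{some edge $rx$ has color $i$}\}.$$

\paragraph{Splitting along a cut.}
A non-empty set $X\subseteq V\setminus r$ splits $H$ into $H/X$, rooted at $r$, and $H/\ov X$, rooted at the contracted vertex. The two parts share exactly the edges that cross $X$. For graphs this is the cut decomposition used by Lau~\cite{Lau07}; in the terminology of~\cite{GiannopoulouKT15}, $H$ is an edge sum of the two parts.

\begin{observation}\label{obs:glue}
Let $\emptyset\neq X\subseteq V\setminus r$. If a coloring of $H$ is good on both $H/X$ and $H/\ov X$, then it is good on $H$. For a graph and a set $T$ meeting $X$, the same holds for colorings that are good for $T$. Here the terminals of $H/X$ are $T\setminus X$ and the contracted vertex, and those of $H/\ov X$ are $T\cap X$.
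\end{observation}

Indeed, each visit of a monochromatic path to the contracted vertex of $H/X$ can be continued inside $X$ in the same color.

We close this section with the degree reduction. Planar gadgets are used for the same purpose in~\cite{AazamiCJ12}.

\begin{lemma}\label{lem:subcubic}
Let $G$ be a connected planar graph and let $W\subseteq V(G)$. The vertices outside $W$ can be expanded into disjoint connected subgraphs so that the resulting graph $G'$ is planar, its vertices outside $W$ have degree at most three, and for every $X'\subseteq V(G')$ there is $X\subseteq V(G)$ with $X\cap W=X'\cap W$ and $d_G(X)\leq d_{G'}(X')$.
\end{lemma}

\begin{proof}
We expand one vertex at a time. Let $u\notin W$ have degree $q\geq 5$. Replace $u$ by $q$ concentric cycles of length $q$ joined by $q$ radial paths, and attach the edges at $u$, in their cyclic order, to distinct vertices of the outer cycle. Given $X'$, keep every old vertex on its side. If one of the $q$ cycles lies entirely on one side, put $u$ on that side. Each edge at $u$ that crosses $X$ then extends radially to a path ending on this cycle. These paths are edge-disjoint and each has an edge crossing $X'$. If there is no such cycle, then at least $q$ new edges cross $X'$, and $u$ can be put on either side.

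Now all vertices outside $W$ have degree at most four. Replace each such vertex $u$ of degree four by a $4$-cycle. If this cycle lies on one side of $X'$, put $u$ there. Otherwise two of its edges cross $X'$, and $u$ can be placed so that at most two of its four edges cross $X$.
\end{proof}

\section{Preliminary results on the extension of colorings}

We call a hypergraph with root $r$ \emph{admissible} if it is planar and $2k$-edge-connected, has at least two vertices, and satisfies $d(r)\leq 2k+1$. We call it \emph{extendable} if every precoloring extends to a good coloring. Our first aim is to show that admissible hypergraphs are extendable.

We follow the classical idea of removing a vertex $v$ of degree $2k$ by lifting its edges (see~\cite{Mader78}). We may only use lifts that preserve planarity, so we need a statement about the intermediate stages. Let $H=(V,E)$ have root $r$ and at least three vertices, and let $v\neq r$ have even degree at most $2k$. Given a coloring, let $C(v)$ be the set of colors of the edges at $v$ other than the pairs $vr$. The coloring is \emph{$v$-good} if
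\begin{enumerate}[(G1)]
\item every color connects $V\setminus\{r,v\}$,
\item $|C(v)|\geq d(v)/2$, and
\item the color of every pair $vr$ belongs to $C(v)$.
\end{enumerate}
In (G1) the connections may pass through $v$. By (G1), every color in $C(v)$ connects $V\setminus r$. In particular, if $d(v)=2k$, then a $v$-good coloring is good. Whenever a pair $vr$ is lifted or merged, the new edge inherits its precolor.

\begin{lemma}\label{lem:unlift}
Let $H$, $r$ and $v$ be as above, and let $H_1$ be obtained by lifting pairs $vx$ and $vy$. If a precoloring extends to a $v$-good coloring of $H_1$, then it extends to a $v$-good coloring of $H$.
\end{lemma}

\begin{proof}
Let $i$ be the color of $xy$ and let $C_1$ be the set $C(v)$ in $H_1$. Give color $i$ to $vx$ and $vy$. Then $C(v)=C_1\cup\{i\}$, and (G1) and (G3) hold. We are done unless $i\in C_1$ and $|C_1|=d_H(v)/2-1<k$.

In that case one of the two pairs avoids $r$ and is not needed in color $i$. Indeed, if $y=r$, then $xy$ joined nothing, so $vx$ is not needed; the case $x=r$ is symmetric. If $r\notin\{x,y\}$, recall that $i$ connects $V\setminus r$ in $H_1$. Hence $v$ is connected in color $i$ to one of $x,y$ without the edge $xy$, say to $x$, and again $vx$ is not needed. We give the unneeded pair a color outside $C_1$.
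\end{proof}

A vertex $v\neq r$ is \emph{light} if it has at most four neighbors, or five neighbors none of which is $r$. The next lemma is the core of the paper.

\begin{lemma}\label{lem:light}
Assume that all admissible hypergraphs with fewer than $n$ vertices are extendable. Let $H=(V,E)$ be a planar hypergraph with root $r$ and $3\leq|V|\leq n$, and let $v\neq r$ be a vertex such that
\begin{enumerate}[{\rm (H1)}]
\item $d(X)\geq 2k$ whenever $\emptyset\neq X\subsetneq V\setminus v$,
\item all degrees are at most $2k+1$, and $d(v)$ is even,
\item $d(\{r,v\})\geq d(r)$, and
\item $v$ is light.
\end{enumerate}
Then every precoloring of $H$ extends to a $v$-good coloring.
\end{lemma}

\begin{proof}
Take a counterexample with $|V|+d(v)$ minimum, and fix a precoloring that does not extend. Write $d(v)=2h$, so that $h\leq k$. If $h=0$, deleting $v$ leaves a smaller admissible hypergraph and we are done. Thus $h\geq 1$.

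For $w\neq v$, let $\mu_w$ be the number of pairs $vw$, let $s_w$ be the number of triples containing $v$ and $w$, and let $F_w$ be the set of edges containing $v$ but not $w$. We define
\begin{equation}\label{eq:eps}
\eps_w=|F_w|-\mu_w=2h-2\mu_w-s_w=d(\{v,w\})-d(w).
\end{equation}
Condition (H3) says that $\eps_r\geq 0$.

\begin{claim}\label{clm:cuts}
Let $X\subseteq V\setminus v$ with $2\leq|X|\leq|V|-3$. If $r\notin X$, or if $X$ contains two neighbors of $v$, then $d(X)\geq 2k+2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:cuts}]
Suppose that $d(X)\leq 2k+1$. By (H1), every component $K$ of $X$ or of $\ov X$ has $d(K)\geq 2k$, unless $K=\{v\}$, in which case $d(K)\geq 2$. Hence $X$ and $\ov X$ are connected, and $H/X$ and $H/\ov X$ are planar. Both have fewer vertices than $H$, and $H/\ov X$ is $2k$-edge-connected.

Assume first that $r\notin X$. Then $H/X$ satisfies (H1)--(H4), so the precoloring extends to a $v$-good coloring of it. This precolors $H/\ov X$, which is admissible when rooted at the contracted vertex. Extend to a good coloring of $H/\ov X$. Every color now connects $X$, so we have a $v$-good coloring of $H$, a contradiction.

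Assume now that $X$ contains $r$ and two neighbors of $v$, and let $Z=\ov X\setminus v$. By the previous paragraph, $d(Z)\geq 2k+2>d(X)$. The hypergraph $H/\ov X$ with root $r$ is admissible, so the precoloring extends to a good coloring of it. This precolors $H/X$, rooted at the contracted vertex $x$. Clearly $H/X$ satisfies (H1) and (H2). It satisfies (H3) because $d(Z)>d(X)$, and (H4) because $v$ has at most four neighbors in it. So we can extend to a $v$-good coloring of $H/X$.

We check that the resulting coloring of $H$ is $v$-good. Each color $i$ connects $Z$. An edge of color $i$ that crosses $X$ either meets $Z$ or is a pair $vx$ in $H/X$; in the latter case $i$ connects $Z\cup\{v\}$ by (G3). As the coloring of $H/\ov X$ is good, (G1) follows. Moreover, an edge at $v$ that is not a pair $vx$ in $H/X$ is not a pair $vr$ in $H$. Thus $C(v)$ can only grow when we pass from $H/X$ to $H$, and (G2) and (G3) hold. This is again a contradiction.
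\end{proof}

\begin{claim}\label{clm:two}
For every $w\neq v$ we have $s_w\leq 2$, and if $s_w=2$, then $V\setminus\{v,w\}$ is connected.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:two}]
If $s_w\geq 2$, then $d(\{v,w\})\leq(2k+1)+(2k-2)<4k$ by~\eqref{eq:eps}. Hence $V\setminus\{v,w\}$ is connected by (H1). Contracting this set gives a planar hypergraph with $s_w$ copies of one triple. Three copies would form a $K_{3,3}$ in the incidence graph.
\end{proof}

Let $w$ be a neighbor of $v$ with $\eps_w\leq 2$, and let $D\subseteq F_w$ consist of exactly $\max\{\eps_w,0\}$ triples. We denote by $H(w,D)$ the hypergraph obtained by detaching $v$ from the triples of $D$ and then contracting $\{v,w\}$. The contracted vertex is again called $w$, so the vertex set is $V\setminus v$, and the root is $r$.

\begin{claim}\label{clm:contract}
$H(w,D)$ is extendable.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:contract}]
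It has fewer than $n$ vertices, so it is enough to show that it is admissible. It is planar by Observation~\ref{obs:planar}. The degree of the root is unchanged; for $w=r$ this follows from~\eqref{eq:eps} and $\eps_r\geq 0$.

Let $\emptyset\neq X\subseteq V\setminus\{v,w\}$. The value $d(X)$ decreases by the number of triples $e\in D$ with $e\setminus v\subseteq X$. If there are none, (H1) applies. Otherwise $|D|=\eps_w$ and $X$ contains two neighbors of $v$. If $X=V\setminus\{v,w\}$, the new value is $d_H(w)\geq 2k$ by~\eqref{eq:eps}. If not, it is at least $2k+2-|D|\geq 2k$ by Claim~\ref{clm:cuts}.
\end{proof}

\begin{claim}\label{clm:heavy}
For every $w\neq v$ we have $\eps_w\geq 1$, and if $\eps_w=1$, then $F_w$ contains no triple.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:heavy}]
Suppose that this fails for $w$. Then $w$ is a neighbor of $v$, since otherwise $\eps_w=2h\geq 2$, and a set $D$ as above exists. Let $M$ be the set of pairs $vw$ and let $F=F_w\setminus D$. Then $|F|\leq|M|=\mu_w$, with equality if $w=r$. As $\eps_w\leq 1$ and $s_w\leq 2$, equation~\eqref{eq:eps} gives $h\leq\mu_w+\min\{s_w,1\}$. Therefore, if $A$ denotes the set of colors of the triples containing $v$ and $w$ in any coloring, then
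\begin{equation}\label{eq:room}
h\leq\min\{k,\ \mu_w+|A|\}.
\end{equation}

Assume first that $w\neq r$. Extend the precoloring to a good coloring of $H(w,D)$. This colors all edges of $H$ except those of $M$. By~\eqref{eq:room} and $|F|\leq|M|$, we can color $M$ so that $A$ and the colors on $M$ together form a set of at least $h$ colors that includes every color on $F$. In each color of this set, some edge contains both $v$ and $w$. Hence every connection made in $H(w,D)$ is also made in $H$, and (G1) and (G2) hold. So does (G3), since the pairs $vr$ belong to $F$.

Assume now that $w=r$. Then $A$ and the colors on $M$ are prescribed, and $|F|=|M|$. By~\eqref{eq:room}, we can color $F$ so that $A$ and the colors on $F$ together form a set of at least $h$ colors that includes every color on $M$. This ensures (G2) and (G3). The colored edges of $H(r,D)$ are now exactly those at its root, and extending to a good coloring of $H(r,D)$ ensures (G1).

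In both cases we have a contradiction.
\end{proof}

We call pairs $vx$ and $vy$ with $x\neq y$ \emph{liftable} if they are consecutive at $v$ or if $vxy$ is a triple of $H$.

\begin{claim}\label{clm:nolift}
We have $\eps_w\geq 2$ for every $w\neq v$, and no two pairs at $v$ are liftable.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:nolift}]
We first show that there are no liftable pairs $vx,vy$ such that
\begin{equation}\label{eq:safe}
\eps_z\geq 2\quad\text{for all } z\notin\{v,x,y\}.
\end{equation}
Indeed, lifting such pairs preserves planarity, (H2) and (H4). It preserves (H3), since $\eps_r$ is unchanged if $r\in\{x,y\}$ and drops by two otherwise. For $X\subsetneq V\setminus v$, the value $d(X)$ changes only if $x,y\in X$, and then it drops by two. But such a set has $d(X)\geq 2k+2$: by Claim~\ref{clm:cuts} if $|X|\leq|V|-3$, and by~\eqref{eq:eps} and~\eqref{eq:safe} if $X=V\setminus\{v,z\}$. So (H1) is preserved as well, and minimality and Lemma~\ref{lem:unlift} give a contradiction.

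By Claim~\ref{clm:heavy}, it remains to exclude that $\eps_w=1$ for some $w$. In that case $s_w$ is odd and $F_w$ contains no triple, so $v$ lies on exactly one triple, say $vwa$. Moreover $\mu_w=h-1$ and $|F_w|=h$. If $h=1$, the only pair $vx$ would give $\eps_x\leq 0$; hence $\mu_w\geq 1$. For every $z\notin\{v,w,a\}$ the number $\eps_z$ is even, and thus at least two.

If $\mu_a\geq 1$, then $vw$ and $va$ are liftable and satisfy~\eqref{eq:safe}. If $\mu_a=0$, then $\eps_a=2h-1\geq 3$. The pairs at $v$ form an interval of the cyclic order, so some pair $vw$ is consecutive with a pair of $F_w$, and these two satisfy~\eqref{eq:safe}. Both outcomes are impossible.
\end{proof}

Let $t$ be the number of triples at $v$. If $t=0$, then all edges at $v$ are parallel, as no two are liftable, and the only neighbor $w$ of $v$ has $\eps_w<0$. Hence $t\geq 1$. Let $L$ be the multigraph on the neighbors of $v$ that has an edge $xy$ for each triple $vxy$. It has at most five vertices and exactly $t$ edges, and a vertex $w$ has degree $s_w\leq 2$ in it. Let $Q=\{w\mid\mu_w>0\}$. By Claim~\ref{clm:nolift}, $Q$ is an independent set of $L$.

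\begin{claim}\label{clm:link}
The graph $L$ is either a single cycle or a disjoint union of paths, and $|Q|\leq 2$. If $L$ is a path on five vertices, then $Q$ does not contain both of its ends.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:link}]
The triples divide the cyclic order at $v$ into $t$ possibly empty intervals of pairs, which we call \emph{gaps}. By Claim~\ref{clm:nolift}, the pairs in one gap are parallel.

Let $b$ have degree two in $L$, and let $e,f$ be the triples containing $v$ and $b$. The cycle $v\,e\,b\,f$ of $I(H)$ bounds two open disks. By Claim~\ref{clm:two}, one of them contains all of $V\setminus\{v,b\}$. Every edge at $v$ whose node lies in the other disk is therefore a pair $vb$. So this other disk determines a gap between $e$ and $f$ that contains only pairs $vb$. We say that $b$ \emph{owns} this gap. Distinct vertices own distinct gaps: if $b$ and $b'$ lie on the same two triples $e,f$, then their disks are the two different faces at $v$ of the $K_{2,3}$ formed by $e,f$ and $v,b,b'$.

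Suppose that $L$ contains a cycle, possibly of length two. For each triple of this cycle, the gaps on both sides of it are owned by vertices of the cycle and end at triples of the cycle. Going around $v$, we see that the cycle accounts for all triples and all gaps. Hence it is all of $L$, and every gap is owned. If $L$ contains no cycle, it is a disjoint union of paths. If $g$ of these paths have an edge, then $g\leq 2$ and $t-g$ vertices have degree two, so exactly $g$ gaps are unowned.

A vertex of $Q$ of degree less than two has its pairs in unowned gaps. This proves the last assertion of the claim. It also shows that if $|Q|\geq 3$, then some $b\in Q$ has degree two. Its two neighbors $a,c$ in $L$ are distinct and outside $Q$. Thus $V(L)=\{a,b,c,x,y\}$ and $Q=\{b,x,y\}$. As $xy\notin E(L)$, only one component of $L$ has an edge, and at most one gap is unowned. So one of $x,y$ has degree two, and its neighbors lie in $\{a,c\}$. This gives a cycle on at most four of the five vertices of $L$, a contradiction.
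\end{proof}

Choose a neighbor $w$ of $v$ with $\mu_w$ maximum and, subject to this, with $s_w$ maximum. Let $\delta=\mu_w-\sum_{x\neq w}\mu_x$. As $|Q|\leq 2$, we have $\delta\geq 0$. Moreover $t\leq 5$, the number $t-\delta=2h-2\mu_w$ is even, and
$$2\leq\eps_w=t-\delta-s_w.$$

If $s_w=0$, then $L$ is a forest in which $w$ is isolated. Hence $t\leq 3$, and $(t,\delta)$ is $(2,0)$ or $(3,1)$. If $s_w\geq 1$, then $(t,\delta)$ is $(4,0)$ or $(5,1)$. In this case $s_w=2$. Indeed, if $s_w=1$, then $L$ is a path on five vertices with end $w$, and $\delta=0$. The choice of $w$ gives first $\mu_w>0$, and then $Q=\{w,w'\}$ with $\mu_{w'}=\mu_w$ and $s_{w'}=1$, contrary to Claim~\ref{clm:link}.

Thus $\eps_w=2$, and $F_w$ contains exactly $2+\delta$ triples. If $\delta=1$, then $v$ has five neighbors, so $r$ is not one of them.

Lift every pair $vx$ with $x\neq w$ together with a different pair $vw$, and call the result $H_0$. The edges at $v$ in $H_0$ are the $t$ triples and $\delta$ pairs $vw$. The hypergraph $H_0$ need not be planar, but Lemma~\ref{lem:unlift} does not require this. Hence it is enough to extend the precoloring to a $v$-good coloring of $H_0$.

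Let $D$ consist of two triples of $F_w$. If $\delta=1$, denote the third one by $f$. If $t=5$, choose $D$ so that $f$ corresponds to the edge of the $5$-cycle $L$ opposite to $w$. Notice that $H(w,D)$ is obtained from $H_0$ as follows: detach $v$ from all triples other than $f$; if $\delta=1$, replace $f$ and $vw$ by the triple $(f\setminus v)\cup\{w\}$; then delete $v$. The edges at $r$ in the two hypergraphs correspond to each other.

By Claim~\ref{clm:contract}, the precoloring extends to a good coloring of $H(w,D)$. Transfer it to $H_0$, giving $f$ and $vw$ the color of the triple that replaced them. Then (G1) holds, and so does (G3), because $H_0$ has no pair $vr$. It remains to achieve $|C(v)|\geq(t+\delta)/2$. Note that $(t+\delta)/2\leq k$.

Call an edge of $H_0$ at $v$ \emph{redundant} if it does not contain $r$ and each of its vertices other than $v$ lies on another edge at $v$ of the same color. If $|C(v)|<k$, then giving a redundant edge a color outside $C(v)$ preserves (G1) and increases $|C(v)|$ by one. There are three cases.

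\medskip
\noindent{\em Case 1.} $t=2$. One color is required, and $C(v)$ is not empty.

\medskip
\noindent{\em Case 2.} $t\in\{3,4\}$. Two colors are required. Either $L$ is a $4$-cycle, or $L$ has five vertices, none of them $r$, and contains a path with three edges. In both situations some edge of $L$ has two ends of degree two that are different from $r$. If $|C(v)|=1$, the corresponding triple is redundant.

\medskip
\noindent{\em Case 3.} $t=5$. Three colors are required. Let $L$ be the cycle $wx_1x_2x_3x_4$, with triples
$$e_1=vwx_1,\quad e_2=vx_1x_2,\quad f=vx_2x_3,\quad e_3=vx_3x_4,\quad e_4=vx_4w.$$
The edges $f$ and $vw$ have the same color, say $1$. If $C(v)=\{1\}$, then $vw$ is redundant, and $f$ is still redundant after $vw$ has been recolored. So suppose that $C(v)=\{1,2\}$. If $e_1$ or $e_4$ has color $1$, then $vw$ is redundant. Otherwise both have color $2$. Then $e_1$ is redundant if $e_2$ has color $2$, and $e_4$ is redundant if $e_3$ has color $2$. In the remaining situation $e_2$ and $e_3$ have color $1$, and $f$ is redundant.

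\medskip
In every case we obtain a $v$-good coloring of $H_0$. This contradiction proves the lemma.
\end{proof}

\begin{proposition}\label{prop:hyper}
Every admissible hypergraph is extendable.
\end{proposition}

\begin{proof}
Take a counterexample $H=(V,E)$, with root $r$, for which $n=|V|$ is minimum and, subject to this, $\sum_{e\in E}|e|$ is minimum. Clearly $n\geq 3$. We have
\begin{equation}\label{eq:internal}
d(X)\geq 2k+2\quad\text{whenever } 2\leq|X|\leq n-2.
\end{equation}
Otherwise we may assume that $r\notin X$, and both $X$ and $\ov X$ are connected because $d(X)<4k$. Then $H/X$ and $H/\ov X$ are smaller admissible hypergraphs. We color them in this order and apply Observation~\ref{obs:glue}.

Next we show that every $v\neq r$ has degree $2k$. Suppose that $d(v)>2k$. If $v$ lies on a triple $vxy$, detach $v$ from it. If $v$ lies on no triple but has at least two neighbors, merge two consecutive pairs $vx,vy$ with $x\neq y$. Either operation changes only the cuts that separate $v$ from both $x$ and $y$, and decreases them by one. By~\eqref{eq:internal} the result is admissible. It is extendable by minimality, and its good colorings give good colorings of $H$.

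So all edges at $v$ are pairs $vx$ for a single vertex $x$. Here $x\neq r$, as otherwise $d(\{v,r\})=d(r)-d(v)\leq 0$. We then color the smaller admissible hypergraph $H/\{v,x\}$ and use all $k$ colors on the pairs $vx$, a contradiction.

Suppose that $n=3$, say $V=\{r,v,w\}$, and that there are $\mu$ pairs $vw$ and $s$ triples. Then $s\leq 2$ by planarity, and $2\mu+s=d(v)+d(w)-d(r)\geq 2k-1$. Hence either $\mu\geq k$, or $\mu=k-1$ and $s\geq 1$. In both cases the pairs $vw$ can supply all colors missing from the triples. Thus $n\geq 4$.

Let $q$ be the number of neighbors of $r$. If no vertex were light, the degrees of the adjacency graph would sum to at least $q+5q+6(n-1-q)=6n-6$. This is impossible in a simple planar graph. So there is a light vertex $v$. It satisfies the hypotheses of Lemma~\ref{lem:light}, where (H3) follows from~\eqref{eq:internal}. As $d(v)=2k$, the colorings given by that lemma are good.
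\end{proof}

We now pass from hypergraphs to graphs with terminals. As in~\cite{FrankKK03}, a non-terminal of degree three will be represented by a triple.

\begin{proposition}\label{prop:graph}
Let $G=(V,E)$ be a connected planar graph with a root $r$ of degree at most $2k$, and let $\emptyset\neq T\subseteq V\setminus r$. Suppose that every $X\subseteq V\setminus r$ that meets $T$ satisfies
\begin{equation}\label{eq:demand}
d(X)\geq\begin{cases}2k&\text{if } T\not\subseteq X,\\ d(r)&\text{if } T\subseteq X.\end{cases}
\end{equation}
Then every precoloring extends to a coloring that is good for $T$.
\end{proposition}

\begin{proof}
Call the vertices outside $T\cup\{r\}$ \emph{Steiner vertices}. Apply Lemma~\ref{lem:subcubic} with $W=T\cup\{r\}$. The new graph satisfies~\eqref{eq:demand}, and a coloring of it that is good for $T$ remains so when the expanded subgraphs are contracted. Hence it is enough to consider graphs whose Steiner vertices have degree at most three. Among these, take a counterexample with the fewest edges.

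Call a set $X\subseteq V\setminus r$ that meets $T$ \emph{tight} if equality holds in~\eqref{eq:demand}. For instance, $V\setminus r$ is tight. Every edge crosses some tight set. Otherwise we could delete the edge without violating~\eqref{eq:demand} and apply minimality to the component of $r$, which contains $T$ because $d(r)\geq 1$.

At most half of the edges at a Steiner vertex $u$ cross a given tight set, since otherwise moving $u$ to the other side would violate~\eqref{eq:demand}. It follows that $u$ has degree at least two and is incident with no parallel edges. If $u$ had degree two, we could lift its edges, delete $u$, and apply minimality. So every Steiner vertex has degree three and three distinct neighbors.

\begin{claim}\label{clm:indep}
No two Steiner vertices are adjacent.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:indep}]
Suppose that an edge between two Steiner vertices crosses the tight set $X$. As $X$ meets $T$ and $r\in\ov X$, both $X$ and $\ov X$ have at least two vertices. Recall that $d(X)\leq 2k$ and that $G$ is connected.

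Every component of $X$ meets $T$, since removing one that does not would violate~\eqref{eq:demand}. Two such components would give $d(X)\geq 4k$, so $X$ is connected. Now suppose that $\ov X$ has a component $K$ not containing $r$. If $K$ misses $T$, then $X\cup K$ violates~\eqref{eq:demand}. If $K$ meets $T$, then $d(X)>d(K)\geq 2k$. So $\ov X$ is connected too.

Thus $G/X$ and $G/\ov X$ are planar and have fewer edges than $G$. Give them the roots and terminals of Observation~\ref{obs:glue}. The graph $G/X$ inherits~\eqref{eq:demand}. So does $G/\ov X$: its root has degree $d(X)$, and a set $Y$ with $T\cap X\subseteq Y\subseteq X$ has $d(Y)\geq d(X)$ because $X$ is tight. We color first $G/X$ and then $G/\ov X$ by minimality, and Observation~\ref{obs:glue} gives a contradiction.
\end{proof}

Replace each Steiner vertex by the triple of its neighbors. We obtain a planar hypergraph $H$ on $T\cup\{r\}$, whose edges at $r$ correspond to those of $G$. Let $\emptyset\neq Y\subsetneq T$, and let $X$ consist of $Y$ and the Steiner vertices with at least two neighbors in $Y$. Then $d_H(Y)=d_G(X)\geq 2k$.

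Add $2k-d(r)$ pairs from $r$ to one of its neighbors and precolor them arbitrarily. The result is admissible, so Proposition~\ref{prop:hyper} provides a good coloring. The added pairs join nothing and can be discarded. Giving the three edges at each Steiner vertex the color of its triple yields a coloring of $G$ that is good for $T$.
\end{proof}

\section{A packing theorem}

We can now prove our main result. The passage from one set of terminals to several, by means of a minimal side of a small cut, follows~\cite{ChekuriS09,Lau05}.

\begin{theorem}\label{thm:main}
For every planar graph $G$ and every positive integer $k$, the edges of $G$ can be colored with $k$ colors so that any two vertices joined by $2k$ edge-disjoint paths are joined by a path of each color.
\end{theorem}

\begin{proof}
We may assume that $G$ is connected. We prove, by induction on $|T|$, that for every non-empty $T\subseteq V(G)$ there is a coloring with the required property for all pairs of vertices of $T$.

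If $T$ is $2k$-edge-connected, attach a new root $r$ by a single edge to a vertex of $T$ and apply Proposition~\ref{prop:graph}. Otherwise, by Menger's theorem, two vertices of $T$ are separated by fewer than $2k$ edges. A minimum cut between them gives a set $X$ such that $d(X)<2k$ and both $X$ and $\ov X$ are connected and meet $T$. Choose $X$ inclusion-wise minimal with these properties.

\begin{claim}\label{clm:side}
If $Y\subseteq X$ meets $T$ and $d(Y)<2k$, then $T\cap X\subseteq Y$ and $d(Y)\geq d(X)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:side}]
Let $K$ be a component of $Y$ that meets $T$. Every component $J$ of $\ov K$ has a connected complement and satisfies $d(J)\leq d(K)\leq d(Y)<2k$. Let $J_0$ be the component that contains $\ov X$. Then $K\subseteq\ov{J_0}\subseteq X$, so $\ov{J_0}=X$ by minimality. Hence $d(X)=d(J_0)\leq d(Y)$. Every other component of $\ov K$ is a proper subset of $X$, and so, again by minimality, it misses $T$. Thus $T\cap X\subseteq K\subseteq Y$.
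\end{proof}

Color the planar graph $G/X$ by the induction hypothesis, applied to $T\setminus X$. This precolors the planar graph $G/\ov X$, rooted at the contracted vertex. By Claim~\ref{clm:side} and Proposition~\ref{prop:graph}, the precoloring extends to a coloring of $G/\ov X$ that is good for $T\cap X$. All edges of $G$ are now colored.

Let $x,y\in T$ be joined by $2k$ edge-disjoint paths. As $d(X)<2k$, they lie on the same side of the cut. If $x,y\in X$, they are joined in every color inside $X$. If $x,y\notin X$, they are joined by $2k$ edge-disjoint paths in $G/X$, and hence by a path of each color there. If such a path passes through the contracted vertex, then the ends in $X$ of its two edges at that vertex are joined inside $X$ in the same color. This completes the induction, and $T=V(G)$ gives the theorem.
\end{proof}

Taking a maximal forest in each color class, we obtain the planar case of both conjectures.

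\begin{corollary}\label{cor:kriesell}
Let $G$ be a planar graph and let each of $T_1,\dots,T_m\subseteq V(G)$ be $2k$-edge-connected. Then $G$ has $k$ edge-disjoint Steiner forests for $T_1,\dots,T_m$. In particular, every $2k$-edge-connected set of vertices of $G$ has $k$ edge-disjoint Steiner trees.
\end{corollary}

\begin{remark}
For $k\geq 2$ the bound $2k$ cannot be lowered, even for spanning trees. Take the prism over a cycle of length $2k$, and replace every edge of its two cycles by $k-1$ parallel edges. A cut has at least $4k-4$, $2k-1$ or $2k$ edges according as it splits both, one or neither of the cycles. So this planar graph is $(2k-1)$-edge-connected. It has $k(4k-2)$ edges, whereas $k$ spanning trees need $k(4k-1)$.
\end{remark}

Kriesell's conjecture remains open for general graphs, and Proposition~\ref{prop:hyper} fails as soon as planarity is dropped. For $k\geq 2$, take three triples $rvw$ of the same color, $k-1$ pairs $rv$, $k-1$ pairs $rw$ and $k-2$ pairs $vw$. This hypergraph satisfies all the other conditions for admissibility, yet at most $k-1$ colors can join $v$ to $w$. Its incidence graph embeds in the projective plane. An extension of our proof to other surfaces would therefore have to restrict the precolorings that are passed across a cut.

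\end{document}
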